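\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Constant Slope Models of a Mixing Map]{The Constant Slope Models of a Mixing Interval Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
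We determine which families of constant slope models a topologically mixing interval map can have. The possible sets of slopes are exactly the analytic sets bounded below by the exponential of the entropy, and each of them occurs for a $C^r$ map. A $C^\infty$ map can have many models; uniqueness holds throughout a Denjoy--Carleman class if and only if the class is quasianalytic. Neither the existence nor the uniqueness of a model is a Borel property of the map.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}\strut\\
A topologically mixing \textbf{piecewise monotone} interval map $f$ has a normal form. It is conjugate, preserving orientation, to exactly one map of constant slope, and that slope is the exponential of the topological entropy $h(f)$ \cite{P,AM}.

With \textbf{infinitely many} turning points only parts of this survive. For maps with a countable Markov partition, Bobok \cite{B} translated the problem into the search for summable nonnegative eigenvectors of the transition matrix. There are mixing maps with no constant slope model, and mixing maps with a model of every slope $\lambda\geq\exp h(f)$ \cite{BB,MR}. In the positive direction, Bobok and Bruin \cite{BB} found sufficient conditions for existence, and Roth \cite{R} proved that a finitely generated map has at most one model.

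Three questions remain. What can the collection of all models of one map look like? Does smoothness restore uniqueness? Is there a checkable condition which is necessary and sufficient for existence, or for uniqueness? We answer them as follows.
\begin{itemize}
\item Every model of a mixing continuous map is a unique mixture of ergodic models. These form a standard Borel space, on which the slope is a Borel function bounded below by $\exp h(f)$ (Theorem~\ref{th:decomp}). Our main result is that \textbf{there is no other restriction}, even for $C^r$ maps (Theorem~\ref{th:main}). In particular, the possible sets of slopes are exactly the analytic subsets of $[\exp h(f),\infty)$.
\item The models of slope greater than $\exp h(f)$ are just as arbitrary for $C^\infty$ maps. The exact threshold for uniqueness is \textbf{quasianalyticity} (Theorem~\ref{th:quasi}).
\item There is \textbf{no Borel criterion}. Existence of a model is a complete analytic property of a $C^r$ map, and uniqueness is a complete coanalytic property even of a $C^\infty$ map (Theorem~\ref{th:borel}).
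\end{itemize}

The closest earlier work concerns graphs rather than maps. In a study of KMS weights, Thomsen \cite{T} considered countable graphs with at most countably many exits to infinity. He showed that each exit contributes an interval of eigenvalues, and that these intervals can be prescribed almost freely. We borrow the idea of tuning a path to infinity through the weights of the paths which enter it. Here it has to be done for uncountably many paths at once, with summable eigenvectors, and inside a smooth mixing map. The answer resembles Kaufman's theorem that every bounded analytic set is the point spectrum of an operator \cite{Ka}. For non-Borel results elsewhere in dynamics, obtained like ours by coding trees, see \cite{FRW}.

\subsection{Outline}\strut\\
Section~\ref{sec:defs} fixes the terminology. Section~\ref{sec:decomp} treats models as measures and proves the ergodic decomposition, with no Markov assumption.

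Section~\ref{sec:construct} builds an interval map from a tree. Each finite word receives an interval, and this interval covers the interval of each child word a great many times, after a long delay near a repelling fixed point. Section~\ref{sec:dyn} shows that the resulting \emph{tree-generated} maps are
\begin{enumerate}[(i)]
\item smooth (Proposition~\ref{prop:smooth}), and
\item locally eventually onto, with all periodic orbits repelling (Proposition~\ref{prop:leo}).
\end{enumerate}

Section~\ref{sec:eig} finds all the summable eigenvectors (Theorem~\ref{th:eig}). Mass may escape along a branch of the tree, provided that two series converge. One series bounds the eigenvalue from above and the other from below, so that each branch selects a single slope.

Section~\ref{sec:main} deduces Theorems~\ref{th:main}, \ref{th:quasi} and~\ref{th:borel} and compares them with the known results.

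\section{Definitions}\label{sec:defs}

\subsection{Interval Maps and Their Models}\strut\\
An \emph{interval map} is a continuous map $f:[0,1]\to[0,1]$. As in \cite{R}, the set $\Crit(f)$ consists of $0$, $1$, and the points with no neighborhood on which $f$ is strictly monotone, and $\Post(f)$ is the closure of $\bigcup_{n\geq0}f^n(\Crit f)$. We write $\Acc P$ for the set of accumulation points of $P$. \emph{Mixing} always means topologically mixing. The map is \emph{locally eventually onto} if every nondegenerate interval has an iterated image equal to $[0,1]$.

An interval map $g$ has \emph{constant slope} $\lambda$ if $\Var(g|_J)=\lambda|J|$ for every closed interval $J$. Equivalently, $g$ is $\lambda$-Lipschitz and has total variation $\lambda$.%
\footnote{When $\Crit(g)$ is countable this is the usual definition: $g$ is affine with slope $\pm\lambda$ on each component of the complement of $\Crit(g)$.}
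A \emph{constant slope model} for $f$, or just a \emph{model}, is a pair $(g,\psi)$ in which $\psi$ is an increasing homeomorphism of $[0,1]$ and $g=\psi\circ f\circ\psi^{-1}$ has constant slope.

A mixing interval map has entropy greater than $\log\sqrt2$, and if it is piecewise monotone or $C^1$, then it is locally eventually onto \cite{Ru}. A $\lambda$-Lipschitz interval map has entropy at most $\max\{0,\log\lambda\}$ \cite{KH}. So the slope of any model of a mixing map satisfies
\begin{equation}\label{lower}
\lambda\geq\exp h(f)>\sqrt2.
\end{equation}
For the maps we construct, counting models is the same as counting the maps $g$.

\begin{lemma}\label{lem:marking}
If $f$ is locally eventually onto, then a model $(g,\psi)$ is determined by $g$.
\end{lemma}
\begin{proof}
We must show that an increasing homeomorphism $\phi$ commuting with $f$ is the identity. Otherwise let $U$ be a component of the set of points moved by $\phi$. Find $n$ and $x,x'\in U$ with $f^n(x)=0$ and $f^n(x')=1$. Then $f^n(\phi^k x)=0$ and $f^n(\phi^k x')=1$ for all $k$. But $\phi^k x$ and $\phi^k x'$ tend to the same endpoint of $U$, contradicting the continuity of $f^n$.
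\end{proof}

\subsection{Markov Partitions}\label{sec:markov}\strut\\
Following \cite{R}, a closed countable set $P$ with $f(P)\subset P$ is a \emph{slack} Markov partition if it contains $f(\Crit f)$, and a \emph{taut} one if it contains $\Crit(f)$. The components of its complement are the \emph{$P$-intervals}. The preimage of a $P$-interval $J$ has finitely many components, and each of them lies in a $P$-interval and maps homeomorphically onto $J$ \cite[\S3.2]{R}. So the \emph{transition matrix} $A=A(f,P)$, with entries $A_{IJ}=\Card(I\cap f^{-1}(y))$ for $y\in J$, is well defined, and $A^n_{IJ}=\Card(I\cap f^{-n}(y))$. \emph{Eigenvectors} are understood to be nonnegative and nonzero.

If $f$ is mixing, then $A$ is irreducible. Its \emph{Perron value} $\lambda_A$ is the infimum of those $\lambda>0$ for which $\sum_n A^n_{II}\lambda^{-n}$ converges; this does not depend on $I$. For a taut partition of a mixing map of finite entropy, Bobok and Bruin \cite{BB} proved that
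\begin{equation}\label{entropy}
h(f)=\log\lambda_A.
\end{equation}

\subsection{Smoothness Classes}\strut\\
A \emph{weight sequence} $M=(M_k)_{k\geq0}$ is a nondecreasing, logarithmically convex sequence with $M_0=1$. The \emph{Denjoy--Carleman class} $C^M$ consists of the $C^\infty$ functions with $\|f^{(k)}\|_\infty\leq b^{k+1}M_k$ for some $b$ and all $k$. It is \emph{quasianalytic} if no nonzero member vanishes to infinite order at a point. By the Denjoy--Carleman theorem \cite[\S1.3]{Ho}, this happens exactly when $\sum_k M_{k-1}/M_k=\infty$. We put
\begin{equation*}
\|f\|_M=\sup_{k\geq1}\|f^{(k)}\|_\infty/M_k.
\end{equation*}

\subsection{Trees and Analytic Sets}\strut\\
Our reference for descriptive set theory is \cite{K}. A subset of a Polish space is \emph{analytic} if it is the image of a standard Borel space under a Borel map, and \emph{coanalytic} if its complement is analytic. An analytic set is \emph{complete} if every analytic subset of $\N^\N$ is its preimage under some continuous map, and likewise for coanalytic sets. Complete sets are not Borel.

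A \emph{word} is a finite sequence of integers. The word $t$ has length $|t|$ and children $tj$, $j\in\Z$. A nonempty word $s$ has parent $s^-$. We write $x|k$ for the initial word of length $k$ in a sequence $x$, and $[t]\subset\Z^\N$ for the set of sequences beginning with $t$. A \emph{tree} is a set $T$ of words closed under taking parents. Its \emph{branches} are the sequences all of whose initial words lie in $T$, and they form a closed set $[T]$. In the compact space of all trees, those with at least one branch form a complete analytic set \cite[27.1]{K}.

\begin{definition}\label{def:labelled}
Let $\beta>\sqrt2$. A \emph{$\beta$-labelled tree} is a tree $T$, together with numbers $\lambda_s\geq\beta$ for the nonempty $s\in T$ and a function $\Lambda:[T]\to[\beta,\infty)$, such that
\begin{equation*}
|\Lambda(x)-\lambda_{x|k}|\leq10^{-k}\quad\text{for all }x\in[T],\ k\geq1.
\end{equation*}
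\end{definition}

\begin{lemma}\label{lem:coding}
Let $E$ be a standard Borel space and $\Lambda_0:E\to[\beta,\infty)$ a Borel function. Then there are a $\beta$-labelled tree and a Borel isomorphism $E\to[T]$ carrying $\Lambda_0$ to $\Lambda$.
\end{lemma}
\begin{proof}
The graph of $\Lambda_0$ is a Borel subset of a Polish space. Hence it is a continuous injective image of a closed set $F\subset\N^\N$, and it is Borel isomorphic to $F$ \cite[13.7, 15.2]{K}. So we may assume that $E=F$ and that $\Lambda_0$ is continuous.

For $x\in F$ and $k\geq1$, let $u_k(x)$ be the shortest initial word $u$ of $x$, of length at least $k$, such that $\Lambda_0$ oscillates by at most $10^{-k}$ on $F\cap[u]$. Number the words by integers, and send $x$ to the sequence of the numbers of $u_1(x),u_2(x),\ldots$. This map is continuous and injective. Its image is closed, because convergence of the images forces convergence of the points. Let $T$ be the tree of initial words of the image, and let $\lambda_s$ be the value of $\Lambda_0$ at any point whose image begins with $s$.
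\end{proof}

\section{Ergodic Decomposition of Constant Slope Models}\label{sec:decomp}

Throughout this section $f$ is an arbitrary mixing interval map.

\subsection{Models are conformal measures.}\strut\\
The pullback of a Borel probability measure $\mu$ is the Borel measure%
\footnote{The integrand is $\mu$-measurable, since the set on which it is at least $k$ is analytic.}
\begin{equation*}
f^*\mu(B)=\int\Card\bigl(B\cap f^{-1}(y)\bigr)\,d\mu(y).
\end{equation*}
For $\lambda>1$, we call $\mu$ \emph{$\lambda$-conformal} if $f^*\mu=\lambda\mu$. In that case images and preimages of null sets are null, and
\begin{equation}\label{jacobian}
\mu(f(B))=\lambda\mu(B)\quad\text{whenever $f$ is injective on the Borel set $B$.}
\end{equation}
The following reformulation goes back to Misiurewicz and Roth \cite{MR} in the countably monotone case.

\begin{lemma}\label{lem:conformal}
The formula $\psi(x)=\mu([0,x])$ gives a bijection between the $\lambda$-conformal measures and the models of slope $\lambda$.
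\end{lemma}
\begin{proof}
A conformal measure has no atoms, since by~\eqref{jacobian} their masses would grow exponentially along an orbit. It is positive on every nondegenerate interval, since the images of that interval cover $(0,1)$. So $\psi$ is an increasing homeomorphism. For any such pair $\mu,\psi$, with $g=\psi\circ f\circ\psi^{-1}$, Banach's indicatrix theorem gives $f^*\mu(J)=\Var(g|_{\psi(J)})$ for all closed intervals $J$, while $\mu(J)=|\psi(J)|$. Thus $f^*\mu=\lambda\mu$ if and only if $g$ has constant slope $\lambda$.
\end{proof}

From now on we identify a model with its measure. The models of a given slope then form a convex set.

\subsection{Every model is a mixture of ergodic models.}\strut\\
A model is \emph{ergodic} if every Borel set $B=f^{-1}(B)$ has measure $0$ or $1$. Let $\E(f)$ be the set of ergodic models, and let $\Lambda_f:\E(f)\to\R$ be the slope.

\begin{theorem}\label{th:decomp}
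The set $\E(f)$ is a Borel set of measures, and $\Lambda_f$ is a Borel function. For each $\lambda$, taking barycenters gives an affine bijection from the probability measures on $\Lambda_f^{-1}(\lambda)$ to the models of slope $\lambda$. In particular, the ergodic models of slope $\lambda$ are the extreme ones.
\end{theorem}

We use the decomposition theorem of Ditzen \cite{D} and Greschonig and Schmidt \cite{GS}. Let $\sim$ be a Borel equivalence relation with countable classes on a standard Borel space, and let $\chi$ be a positive multiplicative Borel cocycle on it. Call a probability measure \emph{$\chi$-invariant} if $\mu(\phi(B))=\int_B\chi(\phi(x),x)\,d\mu(x)$ for every Borel injection $\phi$ with domain $B$ and with $\phi(x)\sim x$. The theorem says that the ergodic $\chi$-invariant measures form a Borel set, and that each $\chi$-invariant measure is the barycenter of a unique probability measure on that set.

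\begin{proof}[Proof of Theorem~\ref{th:decomp}]
Let $Z$ consist of the periodic points together with the points $y$ such that $f^{-n}(y)$ is infinite for some $n$. It is Borel, because $\{y\,|\,\Card f^{-n}(y)\geq k\}$ is $\sigma$-compact, and $f(Z)\subset Z$. Hence $X=[0,1]\setminus\bigcup_{n\geq0} f^{-n}(Z)$ is a Borel set with $f^{-1}(X)=X$.

Every conformal measure $\mu$ is carried by $X$. Indeed, $f$ permutes the fixed points of $f^n$, so by~\eqref{jacobian} they form a null set. The set of points with an infinite fiber under $f$ is null because $f^*\mu$ is finite, and its iterated images cover the rest of $Z$. So $Z$ and all its preimages are null.

On $X$ the map $f$ is finite-to-one. By the Lusin--Novikov theorem \cite[18.10]{K}, for each $n$ we can cut $X$ into countably many Borel sets on which $f^n$ is injective. It follows that a probability measure on $X$ is $\lambda$-conformal if and only if it satisfies~\eqref{jacobian}.

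On $X\times(1,\infty)$ declare $(x,\lambda)\sim(y,\lambda)$ when $f^m(x)=f^n(y)$ for some $m,n\geq0$, and put $\chi((y,\lambda),(x,\lambda))=\lambda^{m-n}$. The exponent is well defined because $X$ contains no preperiodic points. The domain of an injection $\phi$ as above splits into countably many Borel pieces on which $m,n$ can be taken constant and $f^m$ is injective. Therefore $\mu\times\delta_\lambda$ is $\chi$-invariant if and only if $\mu$ satisfies~\eqref{jacobian}, and the two notions of ergodicity agree. The second coordinate is constant on equivalence classes, so every ergodic $\chi$-invariant measure has the form $\mu\times\delta_\lambda$. Since $\mu$ determines $\lambda$, projection to the first coordinate is a Borel isomorphism from the ergodic $\chi$-invariant measures onto $\E(f)$. The result now follows from the decomposition theorem.
\end{proof}

\begin{definition}
Let $E$ be a standard Borel space, possibly empty, and let $\Lambda:E\to\R$ be Borel. We say that $f$ \emph{realizes} $(E,\Lambda)$ if some Borel isomorphism $E\to\E(f)$ carries $\Lambda$ to $\Lambda_f$.
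\end{definition}

By Theorem~\ref{th:decomp}, the pair $(E,\Lambda)$ describes all the models of $f$.

\subsection{For Markov maps, models are summable eigenvectors.}\strut\\
The next lemma is Bobok's theorem \cite{B,BB}. We include a proof of the form we need.

\begin{lemma}\label{lem:bobok}
Suppose that $\Crit(f)$ is countable and that $P$ is a slack Markov partition. For $\lambda>1$, the formula $v_I=\mu(I)$ gives an affine bijection between the models of slope $\lambda$ and the eigenvectors of $A(f,P)$ with eigenvalue $\lambda$ and sum $1$.
\end{lemma}
\begin{proof}
The sets $P_n=f^{-n}(P)$ form an increasing sequence of slack Markov partitions, and $f$ maps each $P_{n+1}$-interval homeomorphically onto a $P_n$-interval. If $\mu$ is conformal, then $\mu(P)=0$, so $v$ has sum $1$ and $Av=\lambda v$. Moreover,
\begin{equation}\label{cylinders}
\mu(U)=\lambda^{-n}v_{f^n(U)}\quad\text{for every $P_n$-interval }U.
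\end{equation}
If two nonatomic measures satisfy~\eqref{cylinders} for a given $n$, then their distribution functions agree on $P_n$ and differ by at most $\lambda^{-n}$ elsewhere. So at most one nonatomic measure satisfies~\eqref{cylinders} for all $n$, which proves injectivity.

Conversely, given $v$, let $\mu_0$ spread the mass $v_I$ uniformly over each $I$, and put $\mu_{m+1}=\lambda^{-1}f^*\mu_m$. Each $\mu_m$ is nonatomic, gives $I$ the mass $v_I$, and satisfies~\eqref{cylinders} for $n\leq m$. So the distribution functions converge uniformly, and the limit $\mu$ is nonatomic and satisfies~\eqref{cylinders} for all $n$. The same is then true of $\lambda^{-1}f^*\mu$, which must therefore equal $\mu$.
\end{proof}

\section{How to Construct Tree-Generated Maps}\label{sec:construct}

Fix $\beta>\sqrt2$, a $\beta$-labelled tree $T$, a number $\kappa\geq4$, and a weight sequence with $\sum_k M_{k-1}/M_k<\infty$, for instance $M_k=(k!)^2$. We work on the interval $[-1/\kappa,1]$, and rescale it affinely to $[0,1]$ at the end.

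Like the $C^r$ maps without a maximal measure in \cite{Bu,Ru2}, our map has small bumps which land near a repelling fixed point. We add laps to these bumps by window perturbation \cite{BB}.

\subsection{Steps.}\strut\\
The following lemma uses the standard convolution construction \cite[\S1.3]{Ho}.

\begin{lemma}\label{lem:theta}
There is a $C^\infty$ function $\theta:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and satisfying $\theta(1-x)=1-\theta(x)$, such that
\begin{enumerate}[(i)]
\item $\theta'$ is positive and log-concave on $(0,1)$, and $1-\theta$ is log-concave on $(-\infty,1)$, and
\item the function $x\mapsto\theta(x/\sigma)$ has finite norm $\|\cdot\|_M$ for every $\sigma>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\eta_k>0$ with $\sum_{k\geq1}\eta_k=1$ and $\eta_kM_k/M_{k-1}\to\infty$. Let $\theta$ be the distribution function of $\sum_k\eta_kU_k$, where the $U_k$ are independent and uniform on $[0,1]$. This law is symmetric and has support $[0,1]$.

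Convolving with the uniform density on $[0,\eta]$ and then differentiating amounts to taking a difference quotient with increment $\eta$. So $\theta$ is $C^\infty$ and $\|\theta^{(k)}\|_\infty\leq2^k/(\eta_1\cdots\eta_k)$. Hence
\begin{equation*}
\frac{\|\theta^{(k)}\|_\infty}{\sigma^kM_k}\leq\prod_{j=1}^k\frac{2M_{j-1}}{\sigma\eta_jM_j}\longrightarrow0,
\end{equation*}
which gives~(ii). Log-concavity is preserved by convolution \cite{Pk} and by weak limits. So $\theta'$ is log-concave, and therefore positive in the interior of its support. Finally, $1-\theta$ is the convolution of $\theta'$ with the indicator of $(-\infty,0]$.
\end{proof}

The \emph{step} from $y$ to $y'\neq y$ on an interval $[a,a+\sigma]$ is the function $x\mapsto y+(y'-y)\theta((x-a)/\sigma)$. All its derivatives vanish at both endpoints. Its norm $\|\cdot\|_M$ is finite, proportional to its \emph{height} $|y'-y|$, and nonincreasing in its \emph{width} $\sigma$.

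\subsection{The layout of the map.}\label{sec:layout}\strut\\
Enumerate all words, whether or not they lie in $T$, as $t_0=\emptyset,t_1,t_2,\ldots$, with parents before children. The map depends on the following parameters, to be chosen in \S\ref{sec:parameters}:
\begin{itemize}
\item lengths $\ell_{t_i}\in(0,2^{-i-3}]$ for $i\geq0$,
\item an odd integer $n_s\geq1$ and even integers $m_s,m'_s\geq2$ for each word $s\neq\emptyset$, and
\item integers $d_n\geq0$ for $n\geq1$.
\end{itemize}
We set $N_\emptyset=0$ and $N_s=N_{s^-}+n_s$.

\smallskip\noindent\emph{The fixed point.}
Put $q_0=1$, $q_1=-1/\kappa$, and $q_n=\frac32(-\kappa)^{-n}$ for $n\geq2$. Define $f_0$ on $[q_1,q_2]$ by
\begin{equation*}
f_0(0)=0,\qquad f_0'(x)=-\kappa\left(1-\theta\left(\kappa^2x-\tfrac12\right)\right).
\end{equation*}
Then $f_0(x)=-\kappa x$ for $x\leq\frac12\kappa^{-2}$, all derivatives of $f_0$ vanish at $q_2$, and $|f_0'|$ is positive and log-concave on $[q_1,q_2)$. Since $\int_0^1\theta=\frac12$, we have $f_0(q_2)=q_1$. So $f_0$ is a decreasing homeomorphism onto $[q_1,1]$, and $f_0(q_{n+1})=q_n$ for all $n\geq0$.

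Write $J^{(n)}=f_0^{-n}(J)$ and $Y=[q_2,1]$. The interval $Y^{(n)}$ has endpoints $q_{n+2}$ and $q_n$. These intervals, for $n\geq0$, tile $[q_1,1]\setminus\{0\}$.

\smallskip\noindent\emph{Blocks and slots.}
Let $c=1-\sum_t\ell_t$, so that $\frac34\leq c<1$. Cut $[q_2,1)$, from left to right, into the closed \emph{blocks}
\begin{equation*}
K_*=[q_2,c],\quad K_{t_0},\quad K_{t_1},\quad\ldots,\qquad\text{where }|K_t|=\ell_t.
\end{equation*}
A block $K_t=[a,a+\ell_t]$ contains one \emph{slot} for each child of $t$, namely
\begin{equation*}
S_{tj}=\left[a+\ell_t\frac{2^j}{1+2^j},\ a+\ell_t\frac{2^{j+1}}{1+2^{j+1}}\right],\qquad j\in\Z.
\end{equation*}
The block $K_*$ contains the interval $L_0=[q_2,c-\frac12]$ and the slots $L_i=[c-\frac1{2i},c-\frac1{2(i+1)}]$, $i\geq1$.

\smallskip\noindent\emph{Bumps.}
A \emph{plain bump of depth} $n\geq1$ on an interval consists of the step from $0$ to $q_{n-1}$ on the left half and the step back to $0$ on the right half.

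Now let $m$ be even, and let $p,p'$ be the endpoints of $K_s^{(n-1)}$, with $p$ nearer to $0$. A \emph{bump of depth $n$ with $m$ extra laps over $K_s$} has, on the four quarters of its interval,
\begin{enumerate}[(1)]
\item the step from $0$ to $p$,
\item $m+1$ steps of equal width, going $p\to p'\to p\to\cdots\to p'$,
\item the step from $p'$ to $q_{n-1}$, and
\item the step from $q_{n-1}$ to $0$.
\end{enumerate}

\smallskip\noindent\emph{The map.}
Let $f=f_0$ on $[q_1,q_2]$, and let $f$ be the step from $q_1$ to $0$ on $L_0$. For each $i\geq1$, writing $s=t_i$, we place
\begin{itemize}
\item on $S_s$, a bump of depth $n_s$ with $m_s$ extra laps over $K_s$,
\item on the left half of $L_i$ (all of $L_i$ if $d_i=0$), a bump of depth $2N_s$ with $m_s'$ extra laps over $K_s$, and
\item on the right half of $L_i$, $d_i$ plain bumps of depth $i$ and of equal widths.
\end{itemize}
The remaining points of $Y$ are $1$ and the endpoints of the blocks $K_t$. There we put $f=0$.

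\subsection{The choice of parameters.}\label{sec:parameters}\strut\\
Consider the following functions of $\lambda>1$:
\begin{gather*}
\omega_n=\frac{2\lambda^{-n}}{1-\lambda^{-2}},\qquad w_s=m_s\lambda^{-n_s},\qquad e_s=m'_s\lambda^{-2N_s},\\
W_\emptyset=G_\emptyset=1,\qquad W_s=W_{s^-}w_s,\qquad G_s=1+G_{s^-}w_s+e_s.
\end{gather*}
All of them are nonincreasing. For $s\neq\emptyset$ define $a_s,b_s>0$ by letting $b_s^{N_s}$ be the product of the $m_u$ over the nonempty initial words $u$ of $s$, including $s$ itself, and by letting $(a_sb_s)^{N_s}=m_s'$. Then
\begin{equation}\label{ab}
\frac1{W_s}=\left(\frac\lambda{b_s}\right)^{N_s}\qquad\text{and}\qquad\frac{e_s}{W_s}=\left(\frac{a_s}\lambda\right)^{N_s}.
\end{equation}

Let $\delta=1-\frac1{\beta^2-1}\in(0,1)$ and $\ell_\emptyset=\frac18$. We choose the parameters of $s=t_i$ by induction on $i\geq1$. Write $k=|s|$. The function $G_{s^-}$ and the number $\sigma_i=\frac18\min\{|S_s|,|L_i|\}$ are already known. Choose $n_s$, and then $m_s$ and $m_s'$, as small as possible subject to these conditions:
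\begin{enumerate}[(a)]
\item\label{c:in} If $s\in T$, then $N_s\geq k10^k(\lambda_s+1)$, and both $b_s-\lambda_s$ and $\lambda_s-a_s$ lie in the interval $[2\cdot10^{-k},3\cdot10^{-k}]$.
\item\label{c:out} If $s\notin T$, then $b_s\in[2,3]$ and $a_s\in[3,4]$.
\item\label{c:weight} At $\lambda=\sqrt2$ we have $G_{s^-}\omega_{n_s}+\omega_{2N_s}\leq2^{-i-1}\delta$.
\item\label{c:long} Every step of height at most $|q_{n_s-1}|$ and width at least $\sigma_i$ has norm at most $2^{-i}$.
\end{enumerate}
This is possible for all large odd $n_s$. Indeed, \eqref{c:in} and~\eqref{c:out} confine $b_s$ and $a_s$ to fixed nondegenerate subintervals of $(1,\infty)$. So they confine $m_s$, and then $m'_s$, to intervals whose lengths tend to infinity with $n_s$.

Last, let $\ell_s$ be the largest power of $\frac12$ which is at most $2^{-i-3}$ and has this property:
\begin{enumerate}[(a)]\setcounter{enumi}{4}
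\item\label{c:short} For every interval $J\subset Y$ of length $\ell_s$, every step of height $|J^{(n_s-1)}|$ or $|J^{(2N_s-1)}|$ and of width at least $\sigma_i/(m_s+m'_s)$ has norm at most $2^{-i}$.
\end{enumerate}
It exists because the iterates of $f_0^{-1}$ are uniformly continuous. The positions of the blocks are not known until the induction is over, but none of these conditions refers to them.

It remains to choose the $d_n$. Put
\begin{equation}\label{Phi}
\Phi_0=\frac1{\lambda^2-1}+\sum_{s\neq\emptyset}\left(G_{s^-}\omega_{n_s}+\omega_{2N_s}\right),\qquad\Phi=\Phi_0+\sum_{n\geq1}d_n\omega_n.
\end{equation}
These functions take values in $(0,\infty]$. They are nonincreasing, and they are strictly decreasing where they are finite. By~\eqref{c:weight}, $\Phi_0$ is finite and continuous on $[\sqrt2,\infty)$, with $\Phi_0(\sqrt2)>1$ and $\Phi_0(\beta)\leq1-\delta/2$.

\begin{definition}\label{def:types}
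A \emph{tree-generated map} is a map $f$ as above with one of the following three choices of the $d_n$.
\begin{itemize}
\item \emph{Type I.} Take $d_n=\lfloor\delta\beta^n/(14n^2)\rfloor$. Since $\omega_n(\beta)\leq4\beta^{-n}$, we get $\Phi(\beta)<1$. On the other hand, $\Phi(\lambda)=\infty$ for $\lambda<\beta$.
\item \emph{Type II.} Take for $d_n$ the digits in the greedy expansion
\[
\tfrac12(1-\beta^{-2})(1-\Phi_0(\beta))=\sum_{n\geq1} d_n\beta^{-n}.
\]
Then $0\leq d_n<\beta$ and $\Phi(\beta)=1$.
\item \emph{Type III.} Take $d_n=0$. Then $\Phi(\beta')=1$ for a unique $\beta'\in(\sqrt2,\beta)$.
\end{itemize}
\end{definition}

\section{Dynamic Properties of Tree-Generated Maps}\label{sec:dyn}

\subsection{Tree-generated maps are smooth.}\strut\\[-1em]

\begin{proposition}\label{prop:smooth}
A map of type I is $C^r$ if $\kappa>\beta^r$. A map of type II is $C^\infty$. A map of type III belongs to $C^M$. In each case the bounds on the derivatives are independent of the tree.
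\end{proposition}
\begin{proof}
The map $f_0$ and the step on $L_0$ have bounded norms $\|\cdot\|_M$, and they agree to infinite order at $q_2$. Each bump, extended by zero, is a $C^\infty$ function on $\R$, and the supports of the bumps have disjoint interiors. So $f$ is $C^r$ provided that, for each $k\leq r$, the $k$th derivatives of the bumps tend uniformly to zero.

By~\eqref{c:long} and~\eqref{c:short}, the two bumps with extra laps over $K_{t_i}$ have norm at most $2^{-i}$. This settles type III. The plain bumps in $L_n$ consist of steps of height $O(\kappa^{-n})$ and width $1/(8n(n+1)d_n)$. Their $k$th derivatives are $O(\kappa^{-n}n^{2k})$ in type II and $O(\kappa^{-n}\beta^{nk})$ in type I.
\end{proof}

For type I we always take $\kappa>\beta$. Thus every tree-generated map is $C^1$ and has finite entropy.

\subsection{Tree-generated maps are locally eventually onto.}\strut\\
Let $P$ consist of $0$, the points $q_n$, and the endpoints of the intervals $K^{(n)}$, where $K$ is a block and $n\geq0$. Let $Q$ be $P$ together with the endpoints of the domains of all the steps. Both sets are closed and countable, $\Crit(f)\subset Q$, and $f(Q)\subset P$. So $P$ is a slack Markov partition and $Q$ is a taut one. The $P$-intervals are the interiors of the $K^{(n)}$. Every point of $Q$ eventually maps to $0$.

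\begin{proposition}\label{prop:leo}
A tree-generated map is locally eventually onto. Each of its periodic orbits has a multiplier of modulus greater than $1$. The set $\Acc\Acc\Post(f)$ has at most two points.
\end{proposition}

The proof uses the hyperbolic metric of an open interval $U=(a,b)$, which has density $\rho_U(x)=\frac1{x-a}+\frac1{b-x}$. We need two facts about it.

First, if $\phi:I\to U$ is a smooth diffeomorphism and $|\phi'|$ is log-concave, then $\phi$ has nonpositive Schwarzian derivative. So it does not decrease cross-ratios \cite[Chapter IV]{MS}, and
\begin{equation}\label{schwarz}
\rho_U(\phi(x))\,|\phi'(x)|\geq\rho_I(x).
\end{equation}
Second, $\rho_I\geq\rho_U$ on any subinterval $I\subset U$, and
\begin{equation}\label{gain}
\rho_I\geq(1-e^{-\Delta})^{-1}\rho_U\quad\text{if $I$ has hyperbolic length at most $\Delta$ in $U$.}
\end{equation}
To see~\eqref{gain}, use a M\"obius map to arrange that $U=(0,\infty)$ and $I=(1,b)$ with $b\leq e^\Delta$. Then $\rho_U(x)=1/x$ and $\rho_I(x)\geq1/(x-1)$.

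\begin{proof}[Proof of Proposition~\ref{prop:leo}]
The accumulation points of $Q$ are $0$, the $q_n$, and the endpoints of the blocks $K_t$. So $\Acc\Acc Q=\{0,1\}$. Since $\Post(f)\subset Q$, this proves the last claim.

Let $\widehat K_t$ be the interior of $K_t$, and let $\widehat K_*=(0,c)$. On the interior of each block $K$ put $\rho=\rho_{\widehat K}$. Each slot $S_s$ has $\rho$-length $\log2$. Each slot $L_i$, $i\geq1$, has $\rho$-length at most $\log8$, and $L_0$ has $\rho$-length at most $\Delta=\log(2/q_2)>\log8$. So the domain of every step has $\rho$-length at most $\Delta$. Put $\tau=(1-e^{-\Delta})^{-1}>1$.

Let $I$ be the interior of the domain of a step. Suppose that $x\in I$ and that $f(x)$ lies in the interior of $K^{(n)}$, where $K$ is a block. Then $f^{n+1}(x)$ is the first return of $x$ to $Y$. We claim that
\begin{equation}\label{expand}
\rho(f^{n+1}(x))\,|(f^{n+1})'(x)|\geq\tau\rho(x).
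\end{equation}

The interval $f(I)$ has its endpoints in $P$, so it contains the interior of $K^{(n)}$. In fact it contains $\widehat K^{(n)}$. This needs an argument only for $K=K_*$. The steps of kinds (2) and (3) take their values in some $[c,1]^{(j)}$, which misses the interior of $K_*^{(n)}$. Every other step has $0$ as an endpoint of its image. So if its image contains the interior of $K_*^{(n)}$, then it contains $(0,c)^{(n)}$.

Thus $f^{n+1}=f_0^n\circ f$ maps a subinterval $I'\subset I$ containing $x$ diffeomorphically onto $\widehat K$. Applying~\eqref{schwarz} to each factor shows that the left side of~\eqref{expand} is at least $\rho_{I'}(x)\geq\rho_I(x)$. By~\eqref{gain} this is at least $\tau\rho(x)$, as claimed.

The fixed point $0$ has multiplier $-\kappa$. Any other periodic orbit avoids $Q$ and visits $Y$, so by~\eqref{expand} its multiplier has modulus at least $\tau$.

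Finally, let $J$ be a nondegenerate interval. If no image of $J$ met $Q$, then infinitely many images would lie in domains of steps. By~\eqref{expand} their $\rho$-lengths would tend to infinity, although they are at most $\Delta$. So some image of $J$ meets $Q$, and a later one contains $0$. That image is nondegenerate, since $f$ is constant on no interval. It therefore contains $[0,1]^{(n)}$ for some $n$, and a later image contains $[0,1]$. Now $f([0,1])$ contains $[q_1,0]$, and it contains $[0,q_{n_s-1}]$, where $q_{n_s-1}>0$ because $n_s$ is odd. So it is a neighborhood of $0$, and it contains $[q_1,1]^{(j)}$ for large $j$. After $j$ more iterates the image is the whole interval.
\end{proof}

\section{Eigenvectors for Tree-Generated Maps}\label{sec:eig}

Let $f$ be tree-generated and let $A=A(f,P)$. The function $\Phi$ of~\eqref{Phi} decides which eigenvectors exist.

\begin{theorem}\label{th:eig}
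We have $\exp h(f)=\inf\{\lambda>1\,|\,\Phi(\lambda)<1\}$. For $\lambda>1$, the summable eigenvectors of $A$ with eigenvalue $\lambda$ are as follows.
\begin{enumerate}[(i)]
\item If $\Phi(\lambda)>1$, there are none.
\item If $\Phi(\lambda)=1$, there is exactly one, up to scaling.
\item If $\Phi(\lambda)<1$, they are in linear bijection with the nonzero finite Borel measures on $\{x\in[T]\,|\,\Lambda(x)=\lambda\}$.
\end{enumerate}
\end{theorem}

We prepare for the proof by passing to the first return to $Y$.

\subsection{The return matrix is a triangular matrix plus a matrix of rank one.}\strut\\
Fix $\lambda>1$. Let $\alpha,\alpha'$ range over $*$ and the words, and identify each interval $K^{(n)}_\alpha$ with its interior. Define
\begin{equation*}
R_{\alpha\alpha'}=\sum_{n\geq0}A_{K_\alpha K_{\alpha'}^{(n)}}\,\lambda^{-n-1}.
\end{equation*}
The only arrow leaving $K_\alpha^{(n+1)}$ goes to $K_\alpha^{(n)}$. So an eigenvector of $A$ with entry $v_\alpha$ at $K_\alpha$ has entry $\lambda^{-n}v_\alpha$ at $K_\alpha^{(n)}$. Hence the summable eigenvectors of $A$ with eigenvalue $\lambda$ correspond linearly to the nonzero summable solutions $v\geq0$ of $Rv=v$. For the same reason,
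\begin{equation}\label{green}
\sum_{n\geq0}A^n_{K_*K_*}\lambda^{-n}=\sum_{k\geq0}R^k_{**}.
\end{equation}

A bump of depth $n$ covers each of $Y^{(n-1)},Y^{(n+1)},\ldots$ twice, apart from its extra laps. So it adds $\omega_n$ to \emph{every} entry in the row of the block which contains it. If it has $m$ extra laps over $K_s$, then it adds a further $m\lambda^{-n}$ in column $s$. The step on $L_0$ covers each of $Y^{(1)},Y^{(3)},\ldots$ once, and adds $1/(\lambda^2-1)$ to every entry in row $*$. Therefore
\begin{equation*}
R_{\alpha\alpha'}=\gamma_\alpha+C_{\alpha\alpha'},\qquad
\gamma_t=\sum_{j\in\Z}\omega_{n_{tj}},\qquad
\gamma_*=\frac1{\lambda^2-1}+\sum_{s\neq\emptyset}\omega_{2N_s}+\sum_{n\geq1}d_n\omega_n,
\end{equation*}
where the only nonzero entries of $C$ are $C_{s^-s}=w_s$ and $C_{*s}=e_s$, for $s\neq\emptyset$. In matrix form, $R=\gamma\one+C$, where $\gamma$ is a column and $\one$ is the row of ones.

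Put $D=\sum_{k\geq0}C^k$. The row $\one D$ satisfies $\one D=\one+(\one D)C$. So its entry at $*$ is $1$, and by induction its entry at a word $t$ is $G_t$. Comparing with~\eqref{Phi}, we find
\begin{equation}\label{PhiD}
\one D\gamma=\gamma_*+\sum_tG_t\gamma_t=\Phi(\lambda).
\end{equation}

\subsection{Each branch selects one eigenvalue.}\strut\\
For $x\in\Z^\N$ define
\begin{equation*}
H(x)=1+\sum_{k\geq1}\frac{1+e_{x|k}}{W_{x|k}}
=1+\sum_{k\geq1}\left[\left(\frac\lambda{b_{x|k}}\right)^{N_{x|k}}+\left(\frac{a_{x|k}}\lambda\right)^{N_{x|k}}\right],
\end{equation*}
where the second equality is~\eqref{ab}.

\begin{lemma}\label{lem:H}
If $x\in[T]$ and $\Lambda(x)=\lambda$, then $H(x)\leq3$. Otherwise $H(x)=\infty$.
\end{lemma}
\begin{proof}
Suppose $x\in[T]$ and $\Lambda(x)=\lambda$. Let $s=x|k$ and $\epsilon=10^{-k}$. By~\eqref{c:in} and Definition~\ref{def:labelled}, $a_s\leq\lambda-\epsilon$ and $b_s\geq\lambda+\epsilon$. Also $\lambda+\epsilon\leq\lambda_s+1$. So both $\lambda/b_s$ and $a_s/\lambda$ are at most $1-\epsilon/(\lambda_s+1)$. By the lower bound on $N_s$, their $N_s$th powers are at most $e^{-k}$. Summing gives $H(x)\leq3$.

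In the other cases it is enough to show that $\lambda\geq b_{x|k}$ or $\lambda\leq a_{x|k}$ for all large $k$. If $x\in[T]$ and $\Lambda(x)\neq\lambda$, this holds because $a_{x|k}$ and $b_{x|k}$ both tend to $\Lambda(x)$. If $x\notin[T]$, it holds because $b_{x|k}\leq a_{x|k}$ for large $k$, by~\eqref{c:out}.
\end{proof}

\begin{lemma}\label{lem:flow}
The formulas $z_t=\nu([t])/W_t$ and $z_*=\sum_{s\neq\emptyset}e_sz_s$ give a linear bijection from the finite Borel measures $\nu$ on $\{x\in[T]\,|\,\Lambda(x)=\lambda\}$ to the summable solutions $z\geq0$ of $Cz=z$.
\end{lemma}
\begin{proof}
Row $*$ of the equation $Cz=z$ is the stated formula for $z_*$. Row $t$, multiplied by $W_t$, reads $W_tz_t=\sum_jW_{tj}z_{tj}$. By Kolmogorov's extension theorem, these equations hold for all $t$ if and only if $W_tz_t=\nu([t])$ for a finite Borel measure $\nu$ on $\Z^\N$, which is then unique. In that case
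\begin{equation*}
\one z=z_\emptyset+\sum_{s\neq\emptyset}(1+e_s)z_s=\int H\,d\nu.
\end{equation*}
By Lemma~\ref{lem:H}, this is finite exactly when $\nu$ is carried by the stated set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eig}]
The interior $I$ of $K_*^{(1)}$ is both a $P$-interval and a $Q$-interval, and $A^n_{II}=A(f,Q)^n_{II}$ for all $n$, since both count the same preimages. So the two matrices have the same Perron value, and~\eqref{entropy} gives $h(f)=\log\lambda_A$. Expanding the powers of $R=\gamma\one+C$, we get $\sum_kR^k=\sum_jD(\gamma\one D)^j$. By~\eqref{PhiD},
\begin{equation*}
\sum_{k\geq0}R^k_{**}=1+(D\gamma)_*\sum_{j\geq0}\Phi(\lambda)^j.
\end{equation*}
Since $0<(D\gamma)_*\leq\Phi(\lambda)$, this is finite exactly when $\Phi(\lambda)<1$. Together with~\eqref{green}, this proves the formula for the entropy.

The rest is a Riesz decomposition. Let $v\geq0$ be a nonzero summable solution of $Rv=v$, and put $u=\one v$. Then $v=u\gamma+Cv$, and iteration gives $v=u\sum_{j<k}C^j\gamma+C^kv$. So $C^kv$ decreases to a summable vector $z\geq0$, and $Cz=z$ by dominated convergence. Thus
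\begin{equation}\label{riesz}
v=uD\gamma+z,\qquad\text{and hence}\qquad u=u\Phi(\lambda)+\one z.
\end{equation}
This is impossible if $\Phi(\lambda)>1$. If $\Phi(\lambda)=1$, it forces $z=0$, so $v$ is a multiple of $D\gamma$. That vector is indeed a solution, because $RD\gamma=\gamma+CD\gamma=D\gamma$.

If $\Phi(\lambda)<1$, then~\eqref{riesz} forces $z\neq0$ and
\begin{equation}\label{vz}
v=z+\frac{\one z}{1-\Phi(\lambda)}\,D\gamma.
\end{equation}
Conversely, take any nonzero summable $z\geq0$ with $Cz=z$, and define $v$ by~\eqref{vz}. Then $\one v=\one z/(1-\Phi(\lambda))$, and so $Rv=v$. Moreover $C^kv\to z$, since $C^kD\gamma$ is the tail of a convergent series. Therefore~\eqref{vz} is a linear bijection, and Lemma~\ref{lem:flow} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:types}
A map of type I has entropy $\log\beta$ and realizes $([T],\Lambda)$. A map of type II has entropy $\log\beta$, and a map of type III has entropy less than $\log\beta$. A map $f$ of either of these two types realizes the restriction of $\Lambda$ to $\{x\in[T]\,|\,\Lambda(x)>\exp h(f)\}$, together with one further point of slope $\exp h(f)$.
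\end{corollary}
\begin{proof}
The entropies are read off from Theorem~\ref{th:eig} and Definition~\ref{def:types}. In every case $\Phi<1$ above $\exp h(f)$ and $\Phi>1$ below it. At $\exp h(f)$ we have $\Phi<1$ in type I and $\Phi=1$ in the other types.

When $\Phi(\lambda)=1$ there is a single model of slope $\lambda$, and it is ergodic by Theorem~\ref{th:decomp}. When $\Phi(\lambda)<1$, the extreme rays of the cone of measures in Theorem~\ref{th:eig}(iii) are spanned by the point masses. By Lemma~\ref{lem:bobok} and Theorem~\ref{th:decomp}, they correspond bijectively to the ergodic models of slope $\lambda$. The model attached to a branch $x$ depends on $x$ in a Borel way, by the explicit formulas of Lemma~\ref{lem:flow}, \eqref{vz} and~\eqref{cylinders}, taken at $\lambda=\Lambda(x)$. Finally, a Borel bijection between standard Borel spaces is a Borel isomorphism.
\end{proof}

\section{Constant Slope Models for Mixing Maps}\label{sec:main}

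\subsection{Main theorem.}\strut\\[-1em]

\begin{theorem}\label{th:main}
Let $\beta>1$, let $E$ be a standard Borel space, and let $\Lambda:E\to\R$ be Borel. The following are equivalent.
\begin{enumerate}[(i)]
\item Some mixing interval map of entropy $\log\beta$ realizes $(E,\Lambda)$.
\item $\beta>\sqrt2$, and $\Lambda\geq\beta$ on $E$.
\item For each finite $r$, the pair $(E,\Lambda)$ is realized by a $C^r$ map $f$ of entropy $\log\beta$ which is locally eventually onto, has only repelling periodic orbits, and has at most two points in $\Acc\Acc\Post(f)$.
\end{enumerate}
Suppose these conditions hold. Then $(E,\Lambda)$ is realized by a mixing $C^\infty$ map of entropy $\log\beta$ with countable postcritical set if and only if $\Lambda^{-1}(\beta)$ is a single point.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by~\eqref{lower}. Assume (ii). Code $(E,\Lambda)$ by a $\beta$-labelled tree as in Lemma~\ref{lem:coding}, and take the map of type I with $\kappa>\max\{4,\beta^{r+1}\}$. Propositions~\ref{prop:smooth} and~\ref{prop:leo} and Corollary~\ref{cor:types} give (iii). If $\Lambda^{-1}(\beta)$ is a single point, then the map of type II is $C^\infty$ and realizes $(E,\Lambda)$.

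Conversely, let $f$ be mixing and $C^\infty$, with $\Post(f)$ countable, and let $A=A(f,\Post f)$. We show from known results that $f$ has exactly one model of slope $\exp h(f)$. By Newhouse's theorem \cite{N}, $f$ has an ergodic measure of maximal entropy. The entropy is positive, so this measure gives no mass to the countable set of points which eventually fall into $\Post(f)$. Because $f$ is mixing, the remaining points are determined by their itineraries. So the Markov shift of $A$ carries an invariant probability measure of entropy $h(f)=\log\lambda_A$. By Gurevich's theorem \cite{G}, $A$ is positive recurrent. Hence $\lambda_A$ has exactly one eigenvector, up to scaling \cite{VJ}. This eigenvector is summable, since $f$ is locally eventually onto \cite[\S4.1]{R}. Now apply Lemma~\ref{lem:bobok}.
\end{proof}

\begin{corollary}\label{cor:slopes}
Let $\beta>\sqrt2$. A set $\Sigma\subset\R$ is the set of slopes of the models of some mixing interval map of entropy $\log\beta$ if and only if $\Sigma$ is an analytic subset of $[\beta,\infty)$. The map can be taken $C^r$ for any given finite $r$, and it can be taken $C^\infty$ if $\beta\in\Sigma$.
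\end{corollary}
\begin{proof}
By Theorem~\ref{th:decomp}, the set of slopes is $\Lambda_f(\E(f))$, which is analytic. Conversely, every analytic set has the form $\Lambda(E)$. If it contains $\beta$, then we may replace $\Lambda^{-1}(\beta)$ by a single point.
\end{proof}

\subsection{Uniqueness holds exactly in the quasianalytic classes.}\strut\\[-1em]

\begin{theorem}\label{th:quasi}
Let $M$ be a weight sequence. If $C^M$ is quasianalytic, then every mixing map in $C^M$ has exactly one model. Otherwise, for every standard Borel space $E$ and every Borel function $\Lambda$ on $E$ with $\inf\Lambda>\sqrt2$, some locally eventually onto map $f\in C^M$ realizes $(E,\Lambda)$ together with one further point of slope $\exp h(f)<\inf\Lambda$.
\end{theorem}
\begin{proof}
Let $C^M$ be quasianalytic and let $f\in C^M$ be mixing. If the zeros of $f'$ accumulated at a point $x_0$, then by Rolle's theorem $f-f(x_0)$ would vanish there to infinite order, and $f$ would be constant. So $f$ is piecewise monotone. It has exactly one model by \cite{P,AM} and Lemma~\ref{lem:marking}.

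In the other case, choose $\beta\in(\sqrt2,\inf\Lambda)$, apply Lemma~\ref{lem:coding}, and take the map of type III built with the sequence $M$. The result follows from Propositions~\ref{prop:smooth} and~\ref{prop:leo} and Corollary~\ref{cor:types}.
\end{proof}

\subsection{There is no Borel criterion for existence or for uniqueness.}\strut\\
For $0\leq r\leq\infty$, the $C^r$ interval maps form a Polish space in the $C^r$ topology.

\begin{theorem}\label{th:borel}
\strut
\begin{enumerate}[(i)]
\item For $0\leq r<\infty$, the mixing $C^r$ maps which have a model form a complete analytic set. So do those which have a model of slope $\exp h(f)$.
\item For $0\leq r\leq\infty$, the locally eventually onto $C^r$ maps which have exactly one model form a complete coanalytic set.
\end{enumerate}
\end{theorem}
\begin{proof}
Being mixing and being locally eventually onto are Borel properties, since they can be tested on intervals with rational endpoints. The entropy is a lower semicontinuous function of $f$ \cite{Ru}. The increasing homeomorphisms form a Polish group, and $\psi\circ f\circ\psi^{-1}$ depends continuously on $(f,\psi)$ in the uniform topology. Being $\lambda$-Lipschitz is a closed condition, and total variation is lower semicontinuous. So the triples $(f,\psi,\lambda)$ for which $\psi\circ f\circ\psi^{-1}$ has constant slope $\lambda$ form a Borel set. The sets in (i) are therefore projections of Borel sets, and they are analytic. The set in (ii) is coanalytic by Lusin's theorem on sets of unicity \cite[18.11]{K}.

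For completeness, take $\beta=2$ and give every tree the constant labels $\lambda_s=2$. For (i), let $f_T$ be the map of type I, with $\kappa>2^{r+2}$. By Corollary~\ref{cor:types}, $f_T$ has a model if and only if $T$ has a branch, and every model has slope $2=\exp h(f_T)$. For (ii), let $f_T$ be the map of type III. It has exactly one model if and only if $T$ has no branch.

It remains to see that $T\mapsto f_T$ is continuous. In these two types the $d_n$ do not depend on $T$. The parameters of $t_0,\ldots,t_i$ depend only on which of these words lie in $T$. So if $T'\to T$, then each parameter is eventually constant. Since $\ell_{t_i}\leq2^{-i-3}$, the endpoints of each block and slot converge. Hence each bump, and the step on $L_0$, converges uniformly. The bumps with large index $i$ are small, uniformly in the tree. Therefore $f_{T'}\to f_T$ uniformly. By Proposition~\ref{prop:smooth}, the family is bounded in $C^{r+1}$ in case (i), and in every $C^k$ in case (ii). The Arzel\`a--Ascoli theorem now gives convergence in $C^r$.
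\end{proof}

\begin{remark}
Pruitt \cite{Pr}, building on the work of Harris \cite{H}, gave a necessary and sufficient condition for a countable matrix to have an eigenvector. Bobok and Bruin \cite{BB} adapted it for use with interval maps. The condition asks whether \emph{there exists an infinite set of states} along which certain tails are uniformly small. Theorem~\ref{th:borel} shows that some quantifier of this kind is unavoidable. No test which combines countably many Borel conditions on the map can decide whether a model exists, even for smooth Markov maps.
\end{remark}

\subsection{Examples and comparison with the literature.}\strut\\
The examples collected in \cite{R} have three kinds of slope sets: the empty set, the single point $\exp h(f)$, and the half-line $[\exp h(f),\infty)$. Taking $\beta=2$ in Theorem~\ref{th:main}, we obtain locally eventually onto maps of entropy $\log2$ such as the following:
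\begin{itemize}
\item a $C^\infty$ map with exactly two models, of slopes $2$ and $3$,
\item a $C^\infty$ map with one model of each prime slope and no others,
\item a $C^\infty$ map whose set of slopes is not Borel, and
\item a $C^r$ map whose only model has slope $3$.
\end{itemize}
The last example shows that even a unique model need not reveal the entropy.

The general form of Roth's theorem \cite[Theorem 3$'$]{R} allows at most one model for a mixing map with weakly repelling periodic orbits and with $\Acc\Post(f)$ finite. Theorem~\ref{th:main}(iii) shows that this is sharp. If only $\Acc\Acc\Post(f)$ is required to be finite, then every family of models which occurs for any mixing map already occurs. Table~\ref{tab:classes} summarizes the situation.

\begin{table}[htb]
\caption{Ergodic models in several classes of mixing maps}\label{tab:classes}
\begin{tabular}{lcc}
\toprule
Class of maps & Slope $\exp h(f)$ & Larger slopes\\
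\midrule
Piecewise monotone \cite{P,AM}, or quasianalytic & Exactly one & None\\
Finitely generated \cite{R} & At most one & None\\
$C^\infty$, with countable postcritical set & Exactly one & Arbitrary\\
$C^r$, for $0\leq r<\infty$ & Arbitrary & Arbitrary\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{AM}
Ll.~Alsed\`a and M.~Misiurewicz,
Semiconjugacy to a map of a constant slope.
\emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{20}~(2015), 3403--3413.

\bibitem{B}
J.~Bobok,
Semiconjugacy to a map of a constant slope.
\emph{Studia Math.} \textbf{208}~(2012), 213--228.

\bibitem{BB}
J.~Bobok and H.~Bruin,
Constant slope maps and the Vere-Jones classification.
\emph{Entropy} \textbf{18}~(2016), Paper No. 234.

\bibitem{Bu}
J.~Buzzi,
Intrinsic ergodicity of smooth interval maps.
\emph{Israel J. Math.} \textbf{100}~(1997), 125--161.

\bibitem{D}
A.~Ditzen,
\emph{Definable equivalence relations on Polish spaces.}
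Ph.D. thesis, California Institute of Technology, 1992.

\bibitem{FRW}
M.~Foreman, D.~Rudolph and B.~Weiss,
The conjugacy problem in ergodic theory.
\emph{Ann. of Math.} \textbf{173}~(2011), 1529--1586.

\bibitem{GS}
G.~Greschonig and K.~Schmidt,
Ergodic decomposition of quasi-invariant probability measures.
\emph{Colloq. Math.} \textbf{84/85}~(2000), 495--514.

\bibitem{G}
B.M.~Gurevich,
Shift entropy and Markov measures in the space of paths of a countable graph.
\emph{Dokl. Akad. Nauk SSSR} \textbf{192}~(1970), 963--965.

\bibitem{H}
T.E.~Harris,
Transient Markov chains with stationary measures.
\emph{Proc. Amer. Math. Soc.} \textbf{8}~(1957), 937--942.

\bibitem{Ho}
L.~H\"ormander,
\emph{The analysis of linear partial differential operators I.}
Springer-Verlag, Berlin, 1983.

\bibitem{KH}
A.~Katok and B.~Hasselblatt,
\emph{Introduction to the modern theory of dynamical systems.}
Cambridge University Press, Cambridge, 1995.

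\bibitem{Ka}
R.~Kaufman,
Lipschitz spaces and Suslin sets.
\emph{J. Funct. Anal.} \textbf{42}~(1981), 271--273.

\bibitem{K}
A.S.~Kechris,
\emph{Classical descriptive set theory.}
Graduate Texts in Mathematics, 156. Springer-Verlag, New York, 1995.

\bibitem{MS}
W.~de~Melo and S.~van~Strien,
\emph{One-dimensional dynamics.}
Springer-Verlag, Berlin, 1993.

\bibitem{MR}
M.~Misiurewicz and S.~Roth,
No semiconjugacy to a map of constant slope.
\emph{Ergodic Theory Dynam. Systems} \textbf{36}~(2016), 875--889.

\bibitem{N}
S.~Newhouse,
Continuity properties of entropy.
\emph{Ann. of Math.} \textbf{129}~(1989), 215--235.

\bibitem{P}
W.~Parry,
Symbolic dynamics and transformations of the unit interval.
\emph{Trans. Amer. Math. Soc.} \textbf{122}~(1966), 368--378.

\bibitem{Pk}
A.~Pr\'ekopa,
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} \textbf{34}~(1973), 335--343.

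\bibitem{Pr}
W.E.~Pruitt,
Eigenvalues of non-negative matrices.
\emph{Ann. Math. Statist.} \textbf{35}~(1964), 1797--1800.

\bibitem{R}
S.~Roth,
Constant slope models for finitely generated maps.
arXiv:1707.04479, 2017.

\bibitem{Ru2}
S.~Ruette,
Mixing $C^r$ maps of the interval without maximal measure.
\emph{Israel J. Math.} \textbf{127}~(2002), 253--277.

\bibitem{Ru}
S.~Ruette,
\emph{Chaos on the interval.}
University Lecture Series, 67. American Mathematical Society, Providence, RI, 2017.

\bibitem{T}
K.~Thomsen,
KMS weights on graph $C^*$-algebras.
\emph{Adv. Math.} \textbf{309}~(2017), 334--391.

\bibitem{VJ}
D.~Vere-Jones,
Ergodic properties of nonnegative matrices--I.
\emph{Pacific J. Math.} \textbf{22}~(1967), 361--386.

\end{thebibliography}
\end{document}
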